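\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\z}{\bm{z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HS}{\mathrm{HS}}

\title{An elementary proof of the risk bound for two-step estimation
of high dimensional additive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato (2012) bounded the $L_2$-error of the estimator that first selects
components of a high dimensional additive model, by an arbitrary rule, and then
refits them by least squares with Sobolev penalties. His proof relies on entropy
integrals, peeling, symmetrization, contraction and Talagrand's inequality. This
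paper gives a short, self-contained proof that needs none of them. Every
stochastic term is bounded by the norm of a sample mean in a Hilbert space, and
one maximal inequality, proved by telescoping a square root, controls these
norms. No assumption is added. The same argument covers subexponential errors and
an arbitrary constant in the penalty level.
\end{abstract}

\section{Introduction}

The subject of this paper is the additive regression model
\begin{equation}
y_i=c^*+g^*(\z_i)+u_i,\quad g^*(\z)=\sum_{j=1}^d g_j^*(z_j),\quad
\E[u_i\mid\z_i]=0,\quad 1\le i\le n, \label{model}
\end{equation}
where $\z_i=(z_{i1},\dots,z_{id})'\in[0,1]^d$ and $d$ may be far larger than $n$.
The components are normalized by $\E[g_j^*(z_{1j})]=0$. They lie in the Sobolev
class $\cG=W_2^\nu([0,1])$ of functions $g$ for which $g^{(\nu-1)}$ is absolutely
continuous and
\[
I(g)^2:=\int_0^1 g^{(\nu)}(z)^2\,dz<\infty .
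\]
Write $T^*:=\{j:g_j^*\neq0\}$ and $s^*:=|T^*|$, and put
\[
\delta:=\max\Big\{n^{-\nu/(2\nu+1)},\sqrt{(\log d)/n}\Big\}.
\]

Much of the work on this model penalizes sparsity and roughness simultaneously
\citep{MVB09,KY10,RWY12,TZ19}. \citet{K12} separated the two tasks: a set
$\hat T$ of components is selected first, and those components are then refitted
with a roughness penalty alone. His main result, Theorem 4.1 of that paper, shows
that the squared $L_2$-error of the refitted estimator is typically of order at most
\[
\max\Big\{s^*n^{-2\nu/(2\nu+1)},\ |\hat T\setminus T^*|\delta^2,\
\|{\textstyle\sum}_{j\in T^*\setminus\hat T}g_j^*\|_2^2\Big\}.
\]
The set $\hat T$ may depend on the data in any way, so two things must be
controlled uniformly over all $d$ components. One is the correlation of the errors
with a Sobolev function. The other is the gap between the empirical and population
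norms of an additive function. The original proof obtains both from empirical
process theory.

We prove the theorem in full by elementary means, using three observations.
First, in a suitably scaled Sobolev norm, evaluation of the $j$-th component at
$\z$ is represented by a vector $K_j(\z)$. Its squared length is at most
$M\asymp n^{1/(2\nu+1)}$, and its second moment in each unit direction is at most
one. Second, the tensor $M^{-1/2}K_j(\z)\otimes K_k(\z)$ has the same two
properties in the Hilbert--Schmidt norm. The error term and the norm comparison
are therefore instances of a single problem about sample means in a Hilbert space.
Third, that problem reduces to a scalar one by the arithmetic--geometric mean
inequality. We also treat the intercept as one more component, which removes the
need for a separate analysis of the empirical centering constraints.

Section 2 recalls the estimator. Section 3 states the theorem and identifies the
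earlier work on which the argument draws, and Section 4 sums up. The proof occupies
Section 5 and Appendix A.

\medskip
{\bf Notation}: The model may change with $n$, and limits are taken as
$n\to\infty$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $n$, and
$a\asymp b$ if also $b\lesssim a$. For possibly random $a$ and $b$, the relation
$a\lesssim_p b$ means that $a\le C_nb$ with probability tending to one for some
$C_n=O_p(1)$. Put $\|g\|_2^2:=\E[g(\z_1)^2]$ and
$\|g\|_{2,n}^2:=n^{-1}\sum_{i=1}^ng(\z_i)^2$. A function carrying the index $j$ is
regarded as a function of $\z$ through $z_j$. In population norms and means of an
estimated function, the function is held fixed.

\section{Two-step estimation}

{\bf First step}: Choose a set $\hat T\subset\{1,\dots,d\}$ from the data, for
instance by the group Lasso.

\medskip\noindent
{\bf Second step}: Let $(\tilde c,\tilde g_j,j\in\hat T)$ be any minimizer of
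\begin{equation}
\frac1{2n}\sum_{i=1}^n\Big(y_i-c-\sum_{j\in\hat T}g_j(z_{ij})\Big)^2
+\lambda_2^2\sum_{j\in\hat T}I(g_j)^2 \label{pl}
\end{equation}
over $c\in\mathbb R$ and $g_j\in\cG$ with $\sum_{i=1}^ng_j(z_{ij})=0$. Estimate
$g^*$ by $\tilde g:=\sum_{j\in\hat T}\tilde g_j$.

\begin{remark}[The centering constraints]\label{rem:center}
Moving a constant from $g_j$ to $c$ does not change \eqref{pl}. Hence
$(\tilde c,\tilde g_j,j\in\hat T)$ also minimizes \eqref{pl} without the
constraints. Minimizing over $c$ under the constraints gives
$\tilde c=\bar y:=n^{-1}\sum_{i=1}^ny_i$.
\end{remark}

\section{Theoretical study}

\subsection{Basic conditions}

The conditions and their numbering are those of \citet{K12}. The constants
$\sigma_u$, $c_q$, $\nu$ and $L$ below do not depend on $n$.

\begin{description}
\item[(C1)] (Sampling) The pairs $(y_i,\z_i)$ are i.i.d.\ and obey \eqref{model}.
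\item[(C2)] (Errors) Either $|u_1|\le\sigma_u$ almost surely, or, given $\z_1$, the
error $u_1$ is centered normal with variance at most $\sigma_u^2$.
\item[(C3)] (Design) The vector $\z_1$ has support $[0,1]^d$, and each $z_{1j}$ has a
density $q_j\ge c_q>0$ on $[0,1]$.
\item[(C4)] (Smoothness) Each $g_j^*$ belongs to $\cG=W_2^\nu([0,1])$, with $\nu\ge1$ an integer.
\item[(C5)] (Dimensions) $d\ge n$, $\log d=o(n^{2\nu/(2\nu+1)})$ and $1\le s^*\le n$.
\end{description}

We use (C2) only through the following weaker condition.
\begin{description}
\item[(C2)$'$] (Subexponential errors) $\E[e^{|u_1|/L}\mid\z_1]\le2$ almost surely,
for some $L>0$.
\end{description}
Indeed, (C2) implies (C2)$'$ with $L=2\sigma_u$. In the bounded case the
expectation is at most $e^{1/2}<2$. In the normal case, $|x|/2\le(1+x^2)/4$ bounds
it by $e^{1/4}\sqrt2<2$.

\subsection{The generic bound}

Let $\cG_j:=\{g_j\in\cG:\E[g_j(z_{1j})]=0\}$. For nonempty
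$T\subset\{1,\dots,d\}$, let $\alpha(T)\in[1,\infty]$ be the infimum of the
$\alpha>0$ such that
\[
\sum_{j\in T}\|g_j\|_2^2\le\alpha\Big\|\sum_{j\in T}g_j\Big\|_2^2
\quad\text{whenever } g_j\in\cG_j\ (j\in T).
\]
Abbreviate $\hat\alpha:=\alpha(T^*\cup\hat T)$. The first step is restricted only
by the next condition.
\begin{description}
\item[(C6)] (Selected set) $n^{1/(4\nu+2)}\,\delta\,\hat\alpha\,|T^*\cup\hat T|=o_p(1)$.
\end{description}

\begin{theorem}\label{thm}
Suppose that (C1), (C2)$'$ and (C3)--(C6) hold. Fix any $A>0$ and let
$\lambda_2\ge An^{-\nu/(2\nu+1)}$. Then
\begin{align}
&\|\tilde g-g^*\|_2^2+\lambda_2^2\sum_{j\in\hat T}I(\tilde g_j)^2\notag\\
&\quad\lesssim_p\max\Big\{\hat\alpha|T^*\cap\hat T|n^{-2\nu/(2\nu+1)},\
\hat\alpha|\hat T\setminus T^*|\delta^2,\ n^{-1}\|g^*\|_2^2,\
\lambda_2^2\sum_{j\in T^*\cap\hat T}I(g_j^*)^2,\notag\\
&\hspace{3cm}\|{\textstyle\sum}_{j\in T^*\setminus\hat T}g_j^*\|_2^2,\
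n^{-2\nu/(2\nu+1)}\sum_{j\in T^*\setminus\hat T}I(g_j^*)^2\Big\}. \label{main}
\end{align}
If moreover $\hat\alpha\lesssim_p1$, $\|g^*\|_2^2\lesssim s^*$ and
$\sum_{j\in T^*}I(g_j^*)^2\lesssim s^*$, then
\begin{equation}
\|\tilde g-g^*\|_2^2+\lambda_2^2\sum_{j\in\hat T}I(\tilde g_j)^2\lesssim_p
\max\Big\{s^*\lambda_2^2,\ |\hat T\setminus T^*|\delta^2,\
\|{\textstyle\sum}_{j\in T^*\setminus\hat T}g_j^*\|_2^2\Big\}. \label{canon}
\end{equation}
\end{theorem}

\begin{remark}[Relation to the original statement]
Theorem \ref{thm} contains Theorem 4.1 of \citet{K12}. That theorem assumes (C2),
takes $A$ to be a particular constant depending on $\nu$ and the error
distribution, and has the larger term $n^{-2\nu/(2\nu+1)}\|g^*\|_2^2$ in place of
$n^{-1}\|g^*\|_2^2$. For subgaussian errors, Appendix C of \citet{K12} indicates a
bound with $\log d$ replaced by $(\log n)(\log d)$. Such errors satisfy (C2)$'$, so
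the extra logarithm is not needed.
\end{remark}

\subsection{Comparison with other work}

The only earlier proof of this theorem known to us is the original one. Its key
stochastic statement \citep[Lemma 6.1]{K12} rests on five preliminary lemmas. These
include Gabushin's interpolation inequality and a bound that \citet{MVB09} derive
by entropy integrals and peeling. The argument further uses symmetrization, the
Rademacher and Gaussian contraction principles, Talagrand's inequality three times,
and a different concentration theorem for each case of (C2). Here Lemmas
\ref{lem:kernel} and \ref{lem:max}, both proved in full, take the place of all these tools.
We keep Kato's scaled norm and his overall plan of comparing the criterion at the
estimator with its value at the true selected components.

\citet{TZ19} later analyzed a doubly penalized estimator under subgaussian errors,
also without an extra logarithm. Their entropy-based method reaches classes such
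as functions of bounded variation. Ours needs the Hilbert space structure.

The closest precedent in method is the treatment of univariate smoothing splines by
\citet{EL06}. Lemma \ref{lem:kernel}, its proof by scaling, and the bound on the
error term by the norm of a kernel sum are essentially in their Section 2. They
compare empirical and population norms by a different route, through uniform
bounds for kernel density estimators. Hilbert--Schmidt bounds on empirical
covariance operators are familiar in kernel methods \citep{CDV07,B08}. What matters
here is that the directional variance bound survives tensor products. This gives
exactly the rate in (C6), whereas a bounded differences inequality would give
$M\sqrt{(\log d)/n}$ instead of $\sqrt M\delta$.

Lemma \ref{lem:max} is a Bernstein-type inequality of a known kind; see
\citet{J26} for recent martingale inequalities involving both the trace and the
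operator norm of the variance. The idea of bounding a norm pathwise by a scalar
martingale is taken from \citet{RS17}, who construct the martingale by gradient
descent. Related reductions appear in \citet{CM21} and \citet{L26}. We use a
standard smoothing of the norm for this purpose.

\section{Conclusion}

The generic bound on the second step estimator follows from a rescaled Sobolev
inequality, a scalar exponential moment bound and the Cauchy--Schwarz inequality.
The selection rule enters only through (C6). The supplementary results of
\citet{K12} on the group Lasso, which we have not revisited, can therefore be
combined with Theorem \ref{thm} as before.

\section{Proof of Theorem \ref{thm}}

Put $\epsilon:=An^{-\nu/(2\nu+1)}\le\lambda_2$, and take $n$ so large that
$\epsilon\le1$. Let $\cG_0$ be the space of constant functions. Equip each of
$\cG_0,\dots,\cG_d$ with the norm
\[
\|f\|_\epsilon^2:=\|f\|_2^2+\epsilon^2I(f)^2 .
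\]
The following lemma is proved in Appendix A.

\begin{lemma}\label{lem:main}
Under (C1), (C2)$'$, (C3) and (C5), there are nonnegative random variables
$W_0,\dots,W_d$ and $\Delta$ such that, for all $0\le j,k\le d$, $f\in\cG_j$ and
$g\in\cG_k$,
\[
\Big|\frac1n\sum_{i=1}^nu_if(\z_i)\Big|\le W_j\|f\|_\epsilon,\qquad
\Big|\frac1n\sum_{i=1}^nf(\z_i)g(\z_i)-\E[f(\z_1)g(\z_1)]\Big|
\le\Delta\|f\|_\epsilon\|g\|_\epsilon,
\]
and
\[
\max_{j\in T^*\cup\{0\}}W_j\lesssim_p\epsilon,\qquad
\max_{0\le j\le d}W_j\lesssim_p\delta,\qquad
\Delta\lesssim_pn^{1/(4\nu+2)}\delta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
When $\hat T=\emptyset$, the left side of \eqref{main} equals the fifth term on the
right, so suppose that $\hat T\ne\emptyset$. Let $S:=T^*\cup\hat T\cup\{0\}$. By
Lemma \ref{lem:main} and (C6), with probability tending to one we have
$\hat\alpha<\infty$ and $\Delta\hat\alpha|S|\le1/2$. We work on this event.

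\medskip
{\bf Step 1} (Comparison of norms). For $f=\sum_{j\in S}f_j$ with $f_j\in\cG_j$, put
\[
D(f)^2:=\|f\|_2^2+\epsilon^2\sum_{j\in S}I(f_j)^2 .
\]
Since $f-f_0$ has mean zero and $\hat\alpha\ge1$, we have
$\sum_{j\in S}\|f_j\|_2^2\le f_0^2+\hat\alpha\|f-f_0\|_2^2\le\hat\alpha\|f\|_2^2$.
Thus
\begin{equation}
\sum_{j\in S}\|f_j\|_\epsilon^2\le\hat\alpha D(f)^2. \label{eq:alpha}
\end{equation}
Expanding $f^2=\sum_{j,k}f_jf_k$ and applying Lemma \ref{lem:main} to each product gives
\begin{equation}
\big|\|f\|_{2,n}^2-\|f\|_2^2\big|\le\Delta\Big(\sum_{j\in S}\|f_j\|_\epsilon\Big)^2
\le\Delta|S|\hat\alpha D(f)^2\le\tfrac12D(f)^2. \label{eq:norm}
\end{equation}

{\bf Step 2} (The basic inequality). Define
\begin{gather*}
f:=\tilde c-c^*+\sum_{j\in\hat T}(\tilde g_j-g_j^*),\qquad
r:=\sum_{j\in T^*\setminus\hat T}g_j^*,\\
\tilde J:=\sum_{j\in\hat T}I(\tilde g_j)^2,\qquad
J^*:=\sum_{j\in T^*\cap\hat T}I(g_j^*)^2,\qquad
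W^2:=\sum_{j\in\hat T\cup\{0\}}W_j^2 .
\end{gather*}
Write $f=f_0+\sum_{j\in\hat T}f_j$, where $f_j\in\cG_j$ is $\tilde g_j-g_j^*$ minus
its population mean and $f_0$ is a constant. Then
$\sum_jI(f_j)^2\le2(\tilde J+J^*)$.

By Remark \ref{rem:center}, the criterion \eqref{pl} is no larger at the estimator
than at $(c^*,g_j^*,j\in\hat T)$. The respective residuals are
$u_i+r(\z_i)-f(\z_i)$ and $u_i+r(\z_i)$. Expanding the squares and using
$rf\le r^2+f^2/4$, we get
\begin{equation}
\tfrac14\|f\|_{2,n}^2+\lambda_2^2\tilde J\le
\frac1n\sum_{i=1}^nu_if(\z_i)+\|r\|_{2,n}^2+\lambda_2^2J^*. \label{eq:basic}
\end{equation}
By \eqref{eq:norm} and $\epsilon\le\lambda_2$,
\[
\|f\|_{2,n}^2\ge\tfrac12D(f)^2-\epsilon^2\sum_jI(f_j)^2
\ge\tfrac12D(f)^2-2\lambda_2^2(\tilde J+J^*),\qquad
\|r\|_{2,n}^2\le\tfrac32D(r)^2 .
\]
By Lemma \ref{lem:main}, the Cauchy--Schwarz inequality and \eqref{eq:alpha},
\[
\frac1n\sum_{i=1}^nu_if(\z_i)\le\sum_{j\in\hat T\cup\{0\}}W_j\|f_j\|_\epsilon
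\le W\sqrt{\hat\alpha}\,D(f)\le4\hat\alpha W^2+\tfrac1{16}D(f)^2 .
\]
Inserting these three bounds in \eqref{eq:basic} and multiplying by $16$ yields
\begin{equation}
D(f)^2+8\lambda_2^2\tilde J\le64\hat\alpha W^2+24\lambda_2^2J^*+24D(r)^2. \label{eq:oracle}
\end{equation}

{\bf Step 3} (Rates). Since $\tilde c=\bar y$, we have
$\tilde g-g^*=f-r-(\bar y-c^*)$. Hence \eqref{eq:oracle} gives
\begin{equation}
\|\tilde g-g^*\|_2^2+\lambda_2^2\tilde J\lesssim
\hat\alpha W^2+(\bar y-c^*)^2+\lambda_2^2J^*+D(r)^2. \label{eq:final}
\end{equation}
Let $R:=|T^*\cap\hat T|\epsilon^2+|\hat T\setminus T^*|\delta^2$. As $\hat T$ is
nonempty, $n^{-1}\lesssim\epsilon^2\lesssim R$. Lemma \ref{lem:main} therefore
gives $W^2\lesssim_p\epsilon^2+R\lesssim R$. Also
$\E[(\bar y-c^*)^2]=n^{-1}(\|g^*\|_2^2+\E[u_1^2])$, so
$(\bar y-c^*)^2\lesssim_pn^{-1}\|g^*\|_2^2+R$ by Markov's inequality. The right
side of \eqref{eq:final} is thus
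\[
\lesssim_p\hat\alpha R+n^{-1}\|g^*\|_2^2+\lambda_2^2J^*+\|r\|_2^2
+\epsilon^2\sum_{j\in T^*\setminus\hat T}I(g_j^*)^2,
\]
which proves \eqref{main}. Under the additional assumptions, the first, third,
fourth and sixth terms of \eqref{main} are $\lesssim_ps^*\lambda_2^2$, and
\eqref{canon} follows.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:main}}

Call a measurable map $F$ from $[0,1]^d$ to a real separable Hilbert space
\emph{$M$-regular} if
\[
\|F(\z)\|^2\le M\ \text{ for all }\z,\qquad
\E[\langle v,F(\z_1)\rangle^2]\le\|v\|^2\ \text{ for all }v .
\]

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:kernel}
Assume (C3) and $0<\epsilon\le1$. There is a constant $C_\nu\ge1$, depending only on
$\nu$, for which the following holds with $M:=C_\nu c_q^{-1}\epsilon^{-1/\nu}$. For
each $0\le j\le d$, the space $(\cG_j,\|\cdot\|_\epsilon)$ is a separable Hilbert
space, and there is an $M$-regular map $K_j$ into it such that
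$f(\z)=\langle f,K_j(\z)\rangle$ for all $f\in\cG_j$ and all $\z$.
\end{lemma}

\begin{proof}
For $j=0$ take $K_0\equiv1$, noting that $c_q\le1$ and so $M\ge1$. Let $j\ge1$.
Any $f\in\cG$ differs from its Taylor polynomial of degree $\nu-1$ at $0$ by at most
$I(f)$ on $[0,1]$. All norms on polynomials of degree at most $\nu-1$ are equivalent, so
we obtain the Sobolev inequality
\[
\sup_{[0,1]}f^2\le C_\nu\Big\{\int_0^1f^2+I(f)^2\Big\}.
\]
Put $h:=\epsilon^{1/\nu}$. Each $z\in[0,1]$ lies in an interval
$[a,a+h]\subset[0,1]$. Applying the inequality to $t\mapsto f(a+ht)$ and using
$q_j\ge c_q$, we get
\[
f(z)^2\le C_\nu h^{-1}\Big\{\int_0^1f^2+h^{2\nu}I(f)^2\Big\}\le M\|f\|_\epsilon^2 .
\]
Since $c_q\int_0^1f^2\le\|f\|_2^2\le\sup f^2$, the norm $\|\cdot\|_\epsilon$ is
equivalent to the usual Sobolev norm. So $\cG_j$ is a closed subspace of the
separable Hilbert space $\cG$. The Riesz representation theorem now provides
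$K_j(\z)$, with $\|K_j(\z)\|_\epsilon^2\le M$. The map $K_j$ is measurable because
$\langle f,K_j(\cdot)\rangle=f$ is continuous for every $f\in\cG_j$. Finally,
$\E[\langle f,K_j(\z_1)\rangle^2]=\|f\|_2^2\le\|f\|_\epsilon^2$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $(\xi_i,\z_i)$ be i.i.d., with $\xi_i$ real and
$\E[\xi_1^2e^{|\xi_1|}\mid\z_1]\le4$ almost surely. Let $F_1,\dots,F_N$ be
$M$-regular maps, possibly into different spaces, and put
$X_{ia}:=\xi_iF_a(\z_i)-\E[\xi_1F_a(\z_1)]$. If $N\ge2$ and $M\log N\le n$, then
\[
\E\Big[\max_{1\le a\le N}\Big\|\frac1n\sum_{i=1}^nX_{ia}\Big\|\Big]
\le6\sqrt{\frac Mn}+3\sqrt{\frac{\log N}n}.
\]
\end{lemma}

\begin{proof}
Fix $a$, and define
\[
b:=4\sqrt{nM},\qquad S_i:=\sum_{l\le i}X_{la},\qquad
\rho_i:=\sqrt{b^2+\|S_i\|^2},\qquad v_{ia}:=S_{i-1}/\rho_{i-1}.
\]
The vector $v_{ia}$ has norm at most one and depends only on the first $i-1$
observations. From $2\rho_i\rho_{i-1}\le\rho_i^2+\rho_{i-1}^2$ and
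$\rho_{i-1}\ge b$, we have
\[
\rho_i-\rho_{i-1}\le\frac{\rho_i^2-\rho_{i-1}^2}{2\rho_{i-1}}
\le\langle v_{ia},X_{ia}\rangle+\frac{\|X_{ia}\|^2}{2b}.
\]
Sum over $i$, using $\rho_0=b$, $\|S_n\|\le\rho_n$ and
$\|X_{ia}\|\le\sqrt M(|\xi_i|+\E|\xi_1|)$. This gives
\begin{equation}
\Big\|\sum_{i=1}^nX_{ia}\Big\|\le b+\frac M{2b}\sum_{i=1}^n(|\xi_i|+\E|\xi_1|)^2+Z_a,
\qquad Z_a:=\sum_{i=1}^n\langle v_{ia},X_{ia}\rangle. \label{eq:path}
\end{equation}
The first two terms on the right do not depend on $a$. Since $\E[\xi_1^2]\le4$,
their sum has expectation at most $b+8nM/b=6\sqrt{nM}$.

To bound $\max_aZ_a$, put $\theta:=\sqrt{(\log N)/n}\le M^{-1/2}$. For a fixed $v$
with $\|v\|\le1$, the variable $Y:=\theta\xi_1\langle v,F_a(\z_1)\rangle$ satisfies
$|Y|\le|\xi_1|$. The inequalities $\log x\le x-1$ and
$e^y-1-y\le y^2e^{|y|}/2$ yield
\[
\log\E[e^{Y-\E Y}]\le\E[e^Y-1-Y]
\le\frac{\theta^2}2\E\big[\xi_1^2e^{|\xi_1|}\langle v,F_a(\z_1)\rangle^2\big]\le2\theta^2 .
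\]
Apply this with $v=v_{ia}$, conditionally on the first $i-1$ observations, for
$i=n,\dots,1$ in turn. We obtain $\E[e^{\theta Z_a}]\le e^{2n\theta^2}$. By
Jensen's inequality,
\[
\E[\max_aZ_a]\le\frac1\theta\log\sum_{a=1}^N\E[e^{\theta Z_a}]
\le\frac{\log N}\theta+2n\theta=3\sqrt{n\log N}.
\]
Together with \eqref{eq:path}, this proves the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}

Take $M$ and $K_j$ from Lemma \ref{lem:kernel}. Then $M\asymp n^{1/(2\nu+1)}$ and
$\sqrt{M/n}\asymp\epsilon$. By (C5), for large $n$ the requirement $M\log N\le n$
of Lemma \ref{lem:max} holds for all $N\le(d+1)^2$. Bounds in expectation are turned
into bounds in probability by Markov's inequality.

\medskip
{\bf The variables $W_j$}: Put
$W_j:=\|n^{-1}\sum_{i=1}^nu_iK_j(\z_i)\|_\epsilon$. Since
$f(\z_i)=\langle f,K_j(\z_i)\rangle$, the first inequality of the lemma is the
Cauchy--Schwarz inequality. For $\xi_i:=u_i/(2L)$ we have $\E[\xi_1K_j(\z_1)]=0$
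and $\xi_1^2e^{|\xi_1|}\le2e^{|u_1|/L}$, so Lemma \ref{lem:max} applies by (C2)$'$.
Used for all $d+1$ maps $K_j$, it gives $\max_jW_j\lesssim_p\delta$. Used for the
$s^*+1\le n+1$ maps with $j\in T^*\cup\{0\}$, it gives
\[
\max_{j\in T^*\cup\{0\}}W_j\lesssim_p\epsilon+\sqrt{\frac{\log(n+1)}n}\lesssim\epsilon .
\]

{\bf The variable $\Delta$}: For $x\in\cG_j$ and $y\in\cG_k$, let $x\otimes y$ be
the operator $g\mapsto\langle y,g\rangle x$. It belongs to the separable Hilbert
space of Hilbert--Schmidt operators from $\cG_k$ to $\cG_j$, in which
$\|x\otimes y\|_\HS=\|x\|_\epsilon\|y\|_\epsilon$ and
$\langle V,x\otimes y\rangle_\HS=\langle x,Vy\rangle$. Put
\[
B_{jk}(\z):=K_j(\z)\otimes K_k(\z),\qquad
\Delta:=\max_{0\le j,k\le d}\Big\|\frac1n\sum_{i=1}^nB_{jk}(\z_i)-\E[B_{jk}(\z_1)]\Big\|_\HS .
\]
Since $f(\z)g(\z)=\langle f\otimes g,B_{jk}(\z)\rangle_\HS$, the second inequality
of the lemma is again the Cauchy--Schwarz inequality.

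We check that $M^{-1/2}B_{jk}$ is $M$-regular. First,
$\|B_{jk}(\z)\|_\HS^2\le M^2$. Second, let $V$ be a Hilbert--Schmidt operator with
adjoint $V'$, and let $(e_l)$ be an orthonormal basis of $\cG_j$. The length bound
for $K_j$ and the second moment bound for $K_k$ give
\begin{align*}
\E[\langle V,B_{jk}(\z_1)\rangle_\HS^2]
&\le M\,\E[\|VK_k(\z_1)\|_\epsilon^2]
=M\sum_l\E[\langle V'e_l,K_k(\z_1)\rangle^2]\\
&\le M\sum_l\|V'e_l\|_\epsilon^2=M\|V\|_\HS^2 .
\end{align*}
Apply Lemma \ref{lem:max} with $\xi_i\equiv1$, which is allowed because $e\le4$, to
these $(d+1)^2$ maps. It gives
$\Delta\lesssim_p\sqrt M\,\delta\asymp n^{1/(4\nu+2)}\delta$. \qed

\begin{thebibliography}{99}

\bibitem[Bach(2008)]{B08}
Bach, F. (2008). Consistency of the group Lasso and multiple kernel learning.
\emph{J. Mach. Learn. Res.} {\bf 9} 1179--1225.

\bibitem[Caponnetto and De Vito(2007)]{CDV07}
Caponnetto, A. and De Vito, E. (2007). Optimal rates for the regularized
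least-squares algorithm. \emph{Found. Comput. Math.} {\bf 7} 331--368.

\bibitem[Cutkosky and Mehta(2021)]{CM21}
Cutkosky, A. and Mehta, H. (2021). High-probability bounds for non-convex
stochastic optimization with heavy tails. \emph{Advances in Neural Information
Processing Systems} {\bf 34}. arXiv:2106.14343.

\bibitem[Eggermont and LaRiccia(2006)]{EL06}
Eggermont, P.P.B. and LaRiccia, V.N. (2006). Uniform error bounds for smoothing
splines. In \emph{High Dimensional Probability}, IMS Lecture Notes Monogr. Ser.
{\bf 51}. arXiv:math/0612776.

\bibitem[Janz(2026)]{J26}
Janz, D. (2026). Self-normalised Bennett inequalities for Hilbert-valued
martingales. arXiv:2608.15874.

\bibitem[Kato(2012)]{K12}
Kato, K. (2012). Two-step estimation of high dimensional additive models.
arXiv:1207.5313.

\bibitem[Koltchinskii and Yuan(2010)]{KY10}
Koltchinskii, V. and Yuan, M. (2010). Sparsity in multiple kernel learning.
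\emph{Ann. Statist.} {\bf 38} 3660--3695.

\bibitem[Luo et~al.(2026)]{L26}
Luo, Z., Upadhyay, A., Sahin, M.B., Moon, S.B., Makur, A. and Hashemi, A. (2026).
Unified high-probability analysis of stochastic variance-reduced estimation.
arXiv:2605.15388.

\bibitem[Meier et~al.(2009)]{MVB09}
Meier, L., van de Geer, S. and B\"uhlmann, P. (2009). High-dimensional additive
modeling. \emph{Ann. Statist.} {\bf 37} 3779--3821.

\bibitem[Rakhlin and Sridharan(2017)]{RS17}
Rakhlin, A. and Sridharan, K. (2017). On equivalence of martingale tail bounds and
deterministic regret inequalities. \emph{Conference on Learning Theory}.
arXiv:1510.03925.

\bibitem[Raskutti et~al.(2012)]{RWY12}
Raskutti, G., Wainwright, M.J. and Yu, B. (2012). Minimax-optimal rates for sparse
additive models over kernel classes via convex programming.
\emph{J. Mach. Learn. Res.} {\bf 13} 389--427.

\bibitem[Tan and Zhang(2019)]{TZ19}
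Tan, Z. and Zhang, C.-H. (2019). Doubly penalized estimation in additive regression
with high-dimensional data. \emph{Ann. Statist.} {\bf 47} 2567--2600.
Preprint version: arXiv:1704.07229.

\end{thebibliography}
\end{document}
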